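\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\begin{document}
\title{Landau Damping without Closure and Absence of the Alber Instability
in Narrow-Banded 1+1 Deep Water Gravity Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study how a random sea of narrow-banded gravity waves responds to an
inhomogeneous modulation of its spectrum. We use the nonlinear Schr\"odinger
equation itself, in place of the Gaussian closure that leads to Alber's
kinetic equation. The closure predicts exponential growth above a threshold in
the Phillips constant $\alpha$ and the enhancement factor $\gamma$. We prove
that this growth does not occur in the exact ensemble with Gaussian initial
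data, for any spectrum and any strength of the nonlinearity. The response of
the wave-height statistics is bounded uniformly in time and in the length $L$
of the periodic domain. The response of the mean intensity is at most of order
$\ln L$ at all times; if the spectrum has a finite second moment, it is also at
most linear in time, uniformly in $L$. The bounds extend to random modulations
of finite amplitude that fill the domain. For the Lorentzian spectrum we also
prove that finite inhomogeneities are damped, on both sides of the threshold,
at times $\sqrt L\ll t\ll L$.
\end{abstract}
\maketitle

Fluids, plasmas and optical media share a mechanism for concentrating wave
energy in space, the modulational instability (MI). On deep water it breaks a
uniform wave train into groups \cite{BF,ZAK}, and it is often invoked as a
cause of freak waves. A real sea has a continuous spectrum, so one would like
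to know whether the MI has a statistical counterpart, in which a small
inhomogeneity of the spectrum grows exponentially. This Letter answers the
question for Gaussian initial states of the nonlinear Schr\"odinger equation
(NLSE) in 1+1 dimensions, without any closure hypothesis. The answer is
negative.

The accepted theory goes back to Alber \cite{ALB} and to Crawford, Saffman and
Yuen \cite{CSY}. It assumes that the field remains Gaussian, and so obtains a
Vlasov-like equation for the second moments. Onorato, Osborne, Serio and Fedele
\cite{OOSF} applied it to a Lorentzian approximation of the JONSWAP spectrum.
They divided the $\alpha$--$\gamma$ plane into an unstable region and a region
where Landau damping prevails, and they related the former to coherent
structures seen in simulations of the NLSE. The diagram has since been computed
for the full JONSWAP spectrum \cite{RIB} and for broad-banded dynamics
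\cite{AS}. Athanassoulis et al.\ \cite{AAPS} proved linear Landau damping under
the stability condition. The periodic problem was treated in \cite{AK}, and
global existence, with long-time control near stable spectra, in \cite{ATH1}.
All these stability results concern the closed equations. The evidence from the
NLSE itself is indirect. Dysthe et al.\ \cite{DYS} found Alber's criterion
approximately verified by the evolution of unidirectional spectra, while
Janssen \cite{JAN} reproduced ensemble simulations with a purely homogeneous
theory.

In this paper we estimate the exact ensemble averages. We first bound the
linear response of the wave heights, Eq.~(\ref{heights}), and of the mean
intensity, Eq.~(\ref{main}). We then remove the linearization,
Eqs.~(\ref{local})--(\ref{hs}), and finally we prove damping,
Eqs.~(\ref{damp1}) and (\ref{damp2}). Three ideas are borrowed. The first is
the Cram\'er--Rao inequality, used as a bound on response as in Dechant and
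Sasa \cite{DS}. The second is the net mass transfer estimate of Athanassoulis
\cite{ATH2}, which we adapt from bounded to unbounded random data. The third is
to apply a symmetry at a small statistical cost, as in proofs of the
Mermin--Wagner theorem \cite{PFI}. Integrability is never used.

Our model is the NLSE for the complex envelope,
\begin{equation}
\frac{\partial A}{\partial t}+i\mu\frac{\partial^2A}{\partial x^2}
+i\nu|A|^2A=0,
\label{nls}
\end{equation}
on a periodic domain of length $L$. For a carrier wave $(k_0,\omega_0)$ on deep
water, $\mu=\omega_0/8k_0^2$ and $\nu=\omega_0k_0^2/2$. We write $\rho=|A|^2$
and $\kappa=2\pi/L$. An overbar denotes the average over the domain, and
$\|\cdot\|_q$ the $L^q$ norm on it. Equation (\ref{nls}) defines a global
continuous flow on $L^2$ that conserves $\bar\rho$; data in $H^1$ remain in
$H^1$ and conserve the energy \cite{BOU}. For rough data, point values of
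$\rho$ are understood as upper limits of local averages.

Let $n(k)\ge0$ be any bounded envelope spectrum with finite mean intensity
$N=\kappa\sum_kn(k)>0$, where $k\in\kappa\mathbb Z$. The initial field is
\begin{equation}
A(x,0)=\sum_k\sqrt{\kappa n(k)}\,\xi_ke^{ikx},
\label{data}
\end{equation}
with centered circular complex Gaussian $\xi_k$. The sea is homogeneous when
their covariance matrix is the identity. We make it inhomogeneous by taking the
covariance to be
\begin{equation}
1+B,\qquad B=\chi\,m\,\chi .
\label{cov}
\end{equation}
Here $m(x)$ is a real modulation with $|m|\le\varepsilon\le1/2$, and $\chi(k)$
is a Fourier multiplier of compact support, $0\le\chi\le1$, which selects the
modulated band. In components,
$B_{kk'}=\chi(k)\chi(k')\overline{me^{-i(k-k')x}}$. For slowly varying $m$ the
local spectrum is $n(k)[1+\chi^2(k)m(x)]$. Averages in this ensemble are
written $\av{\cdot}_m$. The operator and Hilbert--Schmidt norms of $B$ obey
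\begin{equation}
\|B\|\le\varepsilon,\quad \|B\|_{\HS}^2\le b\|m\|_2^2,\quad
b=\frac1L\sum_k\chi^2(k),
\label{norms}
\end{equation}
the second by Parseval's identity. The number $b$ counts the modulated modes
per unit length, and it stays bounded as $L\to\infty$.

We recall what the closure predicts for this perturbation. Define the response
$R(K,t)$ by saying that $m=\eta\cos Kx$ changes $\av{\rho}$ by
$\eta\,{\rm Re}[R(K,t)e^{iKx}]$, to first order in $\eta$. The closure replaces
$|A|^2A$ by $2\av{\rho}A$. Put $n_\pm=n(k\pm K/2)$, and similarly $\chi_\pm$.
On the infinite line, the Laplace transform in time of the linearized closure
gives
\begin{align}
\tilde R(K,z)&=\frac1{D}\int\frac{\chi_+\chi_-\sqrt{n_+n_-}}{z-2i\mu Kk}\,dk,
\label{closure}\\
D&=1-2i\nu\int\frac{n_+-n_-}{z-2i\mu Kk}\,dk .\nonumber
\end{align}
For the Lorentzian $n=Np/[\pi(p^2+k^2)]$ one finds
$D=1-4\mu\nu NK^2/[(z+2\mu|K|p)^2+\mu^2K^4]$, which vanishes at
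\begin{equation}
z=s(K)=|K|\left(\sqrt{4\mu\nu N-\mu^2K^2}-2\mu p\right).
\label{rate}
\end{equation}
This is the dispersion relation of \cite{OOSF}, where $4N$ is written $H_s^2$,
and where $H_s$ and $p$ are expressed through $\alpha$ and $\gamma$. If
$\nu N>\mu p^2$, then $s(K)>0$ for small $K\ne0$. The numerator in
(\ref{closure}) has a positive real part at $z=s(K)$ whenever
$\chi_+\chi_-\not\equiv0$, so the perturbation (\ref{cov}) does excite the
unstable mode. The closure therefore predicts that $R(K,t)$ grows like
$e^{s(K)t}$ on a whole interval of $K$. By Hurwitz's theorem, the unstable root
survives a distant cutoff of the spectrum and the passage to a large periodic
domain (see also \cite{AK}).

We now turn to the exact dynamics. An observable $F$ is any real measurable
function of the solution, at any times. It is thus a function of the initial
amplitudes $\xi$, whose distribution is known explicitly. In fact
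$\av{F}_m=\av{FG_m}_0$, with
\begin{equation}
G_m=\frac{\exp\{\xi^\dagger[1-(1+B)^{-1}]\xi\}}{\det(1+B)} .
\label{density}
\end{equation}
Only the finitely many modes with $\chi\neq0$ enter this formula. Varying $m$
in a bounded direction $\varphi(x)$ gives
\begin{equation}
\frac{d}{d\eta}\av{F}_{m+\eta\varphi}\Big|_{\eta=0}=\av{FS}_m,\quad
S=\sum_q\lambda_q(|\zeta_q|^2-1).
\label{score}
\end{equation}
The $\lambda_q$ are the eigenvalues of
$(1+B)^{-1/2}\chi\varphi\chi(1+B)^{-1/2}$. The $\zeta_q$ are the components of
$(1+B)^{-1/2}\xi$ along its eigenvectors, so they are independent standard
complex Gaussians in the ensemble $m$. The ratio $G_{m+\eta\varphi}/G_m$ is
differentiable at $\eta=0$ in every $L^q$ of this ensemble, $q<\infty$. Hence
(\ref{score}) holds as soon as $F$ has a finite moment of some order larger
than one. By (\ref{norms}),
\[
\av{S}_m=0,\qquad
\av{S^2}_m=\sum_q\lambda_q^2\le\frac{b\|\varphi\|_2^2}{(1-\varepsilon)^2}.
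\]
Write the derivative (\ref{score}) as $\int\varphi\,\nabla\av{F}_m\,dx$. The
Cauchy--Schwarz inequality and the supremum over $\varphi$ give
\begin{equation}
\|\nabla\av{F}_m\|_2^2\le\frac{b}{(1-\varepsilon)^2}\Var_mF .
\label{CR}
\end{equation}

For the intensity we need a variant that demands much less than a variance. Let
$F\ge0$, let $c>0$ be any constant, and put $\hat S=S/\av{S^2}_m^{1/2}$. Since
$-u-\ln(1-u)\le u^2$ for $|u|\le1/2$, we have
$\av{e^{\pm\hat S/2}}_m\le e^{1/4}$. Either $|\hat S|\le4\ln(e+F/c)$ or
$F\le ce^{|\hat S|/4}$, and $u^2e^{-u/4}\le64e^{-2}$ for $u\ge0$. Therefore
\[
F\hat S^2\le16F\ln^2(e+F/c)+64e^{-2}c\,e^{|\hat S|/2}.
\]
The mean of the last term is less than $23c$. Using
$\av{FS}^2\le\av{F}\av{FS^2}$, we obtain
\begin{align}
\|\nabla\av{F}_m\|_2^2&\le\frac{23\,b}{(1-\varepsilon)^2}\av{F}_m\Theta_m,
\label{CRlog}\\
\Theta_m&=c+\av{F\ln^2(e+F/c)}_m .\nonumber
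\end{align}

These inequalities control all wave numbers at once. Let $F_x$ be the
observable $F$ translated by $x$. The homogeneous ensemble and Eq.~(\ref{nls})
are translation invariant, so at $m=0$ the gradient of $\av{F_x}_m$ at the
point $y$ has the form $r(x-y)$. The response of $\av{F_x}$ at wave number $K$
is $R_F(K)=\int re^{-iKx}dx$. Parseval's identity and (\ref{CR}) give
\begin{equation}
\frac1L\sum_K|R_F(K)|^2\le b\Var_0F .
\label{bessel}
\end{equation}
Take $F=|A(0,t)|$. Homogeneity and the conservation of $\bar\rho$ give
$\av{F^2}_0=N$. Thus the response of the mean wave amplitude satisfies
\begin{equation}
\frac1L\sum_K|R_{|A|}(K,t)|^2\le bN
\label{heights}
\end{equation}
for every $t$, $L$ and $\nu$, and for every spectrum. The same holds for the
probability $P$ that $|A|$ exceeds a given level at time $t$, with $P$ in place
of $N$. There is no threshold in these bounds, and no growth.

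The quantity that appears in the kinetic theory is $\av{\rho}$. Let $I(x,t)$ be
the average of $\rho(\cdot,t)$ over a window of length $a\le L$ centered at
$x$. Then $R_I=R\sin(Ka/2)/(Ka/2)$. Applying (\ref{bessel}) to $I$ and letting
$a\to0$, we get
\begin{equation}
\frac1L\sum_K|R(K,t)|^2\le b\left(\av{\overline{\rho^2}(t)}_0-N^2\right).
\label{kurt}
\end{equation}
This is nearly sharp. For a flat spectrum filling the band, with $\chi$ the
indicator of that band, the two sides tend at $t=0$ to $2bN^2/3$ and $bN^2$ as
$L\to\infty$. The growth (\ref{rate}) would thus require an exponentially
growing kurtosis in the unperturbed sea.

To dispense with any assumption on the kurtosis, we show that for every $m$
with $|m|\le1/2$,
\begin{equation}
\left\langle\overline{I\ln^2(e+I/N)}\right\rangle_m\le CN\mathcal L^2 ,
\label{entropy}
\end{equation}
where $C$ is an absolute constant, $\mathcal L=\min(\mathcal L_1,\mathcal L_2)$,
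and
\begin{align}
\mathcal L_1&=\ln(e+L/a),\label{logs}\\
\mathcal L_2&=\nu N|t|+\ln\left(e+\frac{\mu k_2^2}{\nu N}
+\frac{\nu N\ell_c^2}{\mu}\right).\nonumber
\end{align}
Here $k_2^2=(\kappa/N)\sum k^2n(k)$ is the mean square bandwidth, possibly
infinite, and $\ell_c=2\pi\sup n/N$ is the coherence length.

As an operator on $L^2$, the covariance of $A(\cdot,0)$ is at most $3/2$ times
the homogeneous one. Its norm is therefore at most $3N\ell_c/2$. Also
$\bar\rho$ is a positive combination of exponential variables with total mean
at most $3N/2$, so $\av{\bar\rho^{\,q}}_m\le q!\,(3N/2)^q$ for integer $q$. The
function $\ln^2(e+u)$ is concave for $u\ge0$. Jensen's inequality with the
weight $I/\bar\rho$ gives
\begin{equation}
\overline{I\ln^2(e+I/N)}\le\bar\rho\,
\ln^2\left(e+\frac{\overline{I^2}}{N\bar\rho}\right).
\label{jensen}
\end{equation}
Since $I\le\bar\rho L/a$, we have $\overline{I^2}\le\bar\rho^2L/a$. This proves
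(\ref{entropy}) with $\mathcal L_1$.

For $\mathcal L_2$ we may assume $k_2<\infty$, so that the data lie in $H^1$
almost surely. Put $Y=\overline{|A_x|^2}$, $Q=\overline{\rho^2}$ and
$\beta=\nu/2\mu$. The energy $Y-\beta Q$ is conserved, and $\rho_t+j_x=0$ with
$j=-2\mu\,{\rm Im}(A^*A_x)$. Both $|\rho_x|$ and $|j|/\mu$ are bounded by
$2\sqrt\rho\,|A_x|$. The method of \cite{ATH2} gives a growth rate proportional
to $\sup\rho(\cdot,0)$, which here diverges with $L$. We avoid this by
spreading out the peaks of the initial intensity. Set
$\Lambda=\max(\bar\rho,6N)$ and
\[
U_0(x)=\max_{y\le x}\int_y^x[\rho(x',0)-\Lambda]\,dx' ,
\]
which is the workload of a queue served at rate $\Lambda$ \cite{LOY}. Because
$\Lambda\ge\bar\rho$, the maximum is attained with $x-y\le L$, and $U_0$ is
periodic and Lipschitz. Where $U_0>0$ we have $U_0'=\rho-\Lambda$. Where
$U_0=0$ we have $\rho\le\Lambda$, and $U_0'=0$ almost everywhere. Hence
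$\sigma=\rho(\cdot,0)-U_0'$ satisfies $\sigma\le\Lambda$.

Now let $U=U_0-\int_0^tj\,dt'$ and $Z=\overline{U^2}$. Then $\rho=\sigma+U_x$
at all times. As $U^2U_x$ is a derivative,
$\overline{\rho U^2}=\overline{\sigma U^2}\le\Lambda Z$. It follows that
\begin{align*}
Q&=\overline{\rho\sigma}-\overline{\rho_xU}\le\Lambda^2+2\sqrt{\Lambda YZ},\\
|\dot Z|&=2\left|\overline{Uj}\right|\le4\mu\sqrt{\Lambda YZ}.
\end{align*}
Energy conservation gives
$Y\le Y(0)+\beta\Lambda^2+Y/2+2\beta^2\Lambda Z$, that is,
\[
Y\le W\equiv2Y(0)+2\beta\Lambda^2+4\beta^2\Lambda Z .
\]
Then $\sqrt{\Lambda YZ}\le W/2\beta$, so $|\dot W|\le4\nu\Lambda W$ and
$Q\le3W/2\beta$. We conclude that in each realization
\begin{equation}
\frac{Q(t)}{N\Lambda}\le Xe^{4\nu\Lambda|t|},\quad
X=\frac{Y(0)}{2\beta N^2}+\frac{3\Lambda}{N}+\frac{6\beta Z(0)}{N}.
\label{growth}
\end{equation}

It remains to average. Clearly $\av{Y(0)}_m\le3Nk_2^2/2$. Put
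$\tau=1/(3N\ell_c)$. The integral of $\rho(\cdot,0)$ over an interval of length
$l\le L$ is a sum of independent exponential variables. Their means are at most
$1/2\tau$ and add up to at most $3Nl/2$. Since $-\ln(1-u)\le2u$ on $[0,1/2]$,
we get $\av{\exp(\tau\int\rho)}_m\le e^{l/\ell_c}$. In the definition of $U_0$,
group the points $y$ according to $(q-1)\ell_c\le x-y\le q\ell_c$, and use
$\tau\Lambda\ell_c\ge2$. This gives
\[
\av{e^{\tau U_0(x)}}_m\le\sum_{q\ge1}e^{q-2(q-1)}<5 ,
\]
so that $\av{Z(0)}_m\le45N^2\ell_c^2$. Hence
\[
\av{X}_m\le C\left(1+\frac{\mu k_2^2}{\nu N}+\frac{\nu N\ell_c^2}{\mu}\right).
\]
The right side of (\ref{jensen}) increases with $\bar\rho$ at fixed
$\overline{I^2}$, by concavity, and $\overline{I^2}\le Q$. By (\ref{growth}) it
is therefore at most
\[
2\Lambda\ln^2(e+X)+32\nu^2t^2\Lambda^3 .
\]
We average this using the moments of $\bar\rho$, the Cauchy--Schwarz inequality
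and the concavity of $\ln^4(e^3+u)$. The result is (\ref{entropy}) with
$\mathcal L_2$.

We can now bound the response of the intensity. Let $d$ be the diameter of the
support of $\chi$, and assume $Ld\ge1$. For $|K|>d$ the modulation $\cos Kx$
gives $B=0$, so $R=0$. With the choice $a=1/d$ we then have $|R_I|\ge0.9|R|$
for all $K$. Inserting (\ref{entropy}) into (\ref{CRlog}), with $m=0$, $F=I$
and $c=N$, we arrive at
\begin{equation}
\left(\frac1L\sum_K|R(K,t)|^2\right)^{1/2}\le CN\sqrt b\;\mathcal L .
\label{main}
\end{equation}

Equation (\ref{main}) is to be compared with (\ref{rate}). For any spectrum,
including the full Lorentzian and JONSWAP spectra, $\mathcal L\le\ln(e+Ld)$ at
all times. No mode grows without bound, whatever the values of $\alpha$ and
$\gamma$. If $k_2$ is finite, the bound is at most linear in $t$ and uniform in
$L$, and its left side is a Riemann sum for $(\int|R|^2dK/2\pi)^{1/2}$. The
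Lorentzian and JONSWAP spectra acquire a finite $k_2$ when they are cut off at
any wave number $k_c$, and the cutoff enters only through $\ln k_c$ and
$\ln\ln k_c$, respectively. The closure makes the same left side grow
exponentially. It must therefore fail after a time that depends neither on $L$
nor on how small the perturbation is.

So far the perturbation has been infinitesimal. For finite modulations, a
Gaussian integration of (\ref{density}) gives
\begin{equation}
\av{G_mG_{m'}}_0=\frac{1}{\det(1-BB')},
\label{overlap}
\end{equation}
where $B'=\chi m'\chi$. Take $m'=m$ and use
$-\ln\det(1-B^2)\le\|B\|_{\HS}^2/(1-\varepsilon^2)$. The Cauchy--Schwarz
inequality applied to $\av{F(G_m-1)}_0$ then gives, for every observable,
\begin{equation}
|\av{F}_m-\av{F}_0|^2\le
\left(e^{b\|m\|_2^2/(1-\varepsilon^2)}-1\right)\Var_0F .
\label{local}
\end{equation}
A weak localized disturbance thus changes the mean amplitude and the exceedance
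probabilities only weakly, at every point and for all time.

The bound (\ref{local}) deteriorates when the modulation fills a long domain.
For that case we take $m=\varepsilon\sin g(x)$, where $g$ is a real, centered,
stationary Gaussian field whose covariance operator has norm at most $\ell$.
For a field of unit variance, $\ell$ plays the role of a correlation length.
Each sample of $g$ defines an inhomogeneous sea, and in general it contains all
the wave numbers that are unstable according to (\ref{rate}). Let $\E$ and
$\Var_g$ refer to the distribution of $g$. Since $\av{F_x}_m$ is a stationary
random function of $x$, the quantity $\Var_g\av{F}_m$ is its mean square
deviation from a constant. It measures the inhomogeneity of the statistics.

The Gaussian Poincar\'e inequality \cite{BOG} states that
$\Var_g\Phi\le\ell\,\E\|\delta\Phi/\delta g\|_2^2$ for any Lipschitz functional
$\Phi$ of $g$. We apply it to $\av{F}_m$ and to $\av{F}_m^{1/2}$. The chain
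rule contributes a factor $\varepsilon|\cos g|\le\varepsilon$ to the gradient.
With $\delta=\varepsilon\sqrt{b\ell}/(1-\varepsilon)$, Eqs.~(\ref{CR}) and
(\ref{CRlog}) give
\begin{align}
\Var_g\av{F}_m&\le\delta^2\,\E\av{F^2}_m,\label{poinc1}\\
\Var_g\av{F}_m^{1/2}&\le6\delta^2\,\E\,\Theta_m\qquad(F\ge0).\label{poinc2}
\end{align}
This argument applies directly to bounded $F$, and the general case follows by
truncation.

Because $\av{\bar\rho}_m$ is affine in $m$ and $\E m=0$, we have
$\E\av{\rho}_m=N$ at all times. By (\ref{poinc1}), the root mean square
inhomogeneity of $\av{|A|}_m$ never exceeds $\delta\sqrt N$. For the indicator
of a freak wave, of overall probability $P$, we take $c=P$ and find that
(\ref{poinc2}) is at most $12\delta^2P\ln^2(e+1/P)$. The relative variation of
the freak wave probability thus remains of order $\delta\ln(1/P)$, and this
logarithm is already present in the Rayleigh law at $t=0$. Finally, the local
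significant wave height is proportional to $\av{I}_m^{1/2}$, and
(\ref{entropy}) gives
\begin{equation}
\Var_g\av{I}_m^{1/2}\le CN\delta^2\mathcal L^2 .
\label{hs}
\end{equation}
These are statements about the fully nonlinear evolution, with constants
independent of $L$ and $t$.

We next show that inhomogeneities are actually damped. Fix a unit of length,
and suppose that $\chi$ is Lipschitz and that
\begin{equation}
n>0,\qquad |n'(k)|\le\frac{C_0\,n(k)}{1+|k|}.
\label{smooth}
\end{equation}
This holds for every Lorentzian. It also holds for a JONSWAP spectrum once an
arbitrarily weak Lorentzian floor is added. From now on $L$ is large, and the
constants may depend on $C_0$ and $\chi$, but not on $\nu$ or $N$.

Let $T$ multiply the initial field by $e^{i\kappa x}$. If $A$ solves
(\ref{nls}), so does $e^{i(\kappa x+\mu\kappa^2t)}A(x+2\mu\kappa t,t)$. The
effect of $T$ on the modulus at time $t$ is therefore a translation,
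\begin{equation}
|A(x,t)|\mapsto|A(x+h,t)|,\qquad h=4\pi\mu t/L .
\label{boost}
\end{equation}
Its effect on the initial statistics is very small. In the representation
(\ref{data}), the new amplitudes have covariance $M(1+\tilde B)M$. Here $M$ is
diagonal with entries $[n(k-\kappa)/n(k)]^{1/2}$, and $\tilde B$ is $B$ with
$\chi(k)$ replaced by $\chi(k-\kappa)$. Our assumptions give
\begin{align*}
\|M-1\|_{\HS}^2&\le C\sum_k\frac{\kappa^2}{(1+|k|)^2}\le\frac CL,\\
\|\tilde B-B\|_{\HS}^2&\le\sum_k|\chi(k-\kappa)-\chi(k)|^2\le\frac CL .
\end{align*}
Hence the eigenvalues $\Delta_q$ of
\[
(1+B)^{-1/2}M(1+\tilde B)M(1+B)^{-1/2}-1
\]
satisfy $\sum\Delta_q^2\le C/L$. In the corresponding coordinates, the old and
the new ensembles are both product measures. As in (\ref{overlap}), the density
of the new one with respect to the old has second moment
$\prod(1-\Delta_q^2)^{-1}\le1+C/L$. Thus, for any real or complex observable,
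\begin{equation}
|\av{F\circ T}_m-\av{F}_m|\le CL^{-1/2}\av{|F|^2}_m^{1/2}.
\label{quasi}
\end{equation}

Apply this to the Fourier coefficient $\rho_K(t)=\overline{\rho e^{-iKx}}$. We
have $|\rho_K|\le\bar\rho$, and $\rho_K\circ T=e^{iKh}\rho_K$ by (\ref{boost}).
Since $|e^{iKh}-1|\ge2|K|h/\pi$ for $|K|h\le\pi$, we obtain
\begin{equation}
|\av{\rho_K(t)}_m|\le\frac{CN\sqrt L}{\mu|K|t},\qquad 0<4\mu|K|t\le L .
\label{damp1}
\end{equation}
This holds for every modulation with $|m|\le1/2$. In particular it holds for a
sinusoid of finite amplitude at the wave number where (\ref{rate}) is largest.

For a localized modulation more is true. Let the constants depend also on an
upper bound for $\|m\|_1$, and suppose $0<h\le1$. Let $F$ be the indicator of
any event determined by the whole profile $|A(\cdot,t)|$, and put
$m_q(x)=m(x-qh)$. Translating the initial field by $h$ turns the ensemble $m_q$
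into $m_{q+1}$, and $T$ undoes this translation in the modulus at time $t$.
Hence $\av{F\circ T}_{m_{q+1}}=\av{F}_{m_q}$. By (\ref{quasi}), consecutive
averages $\av{F}_{m_q}$ differ by at most $C/\sqrt L$. Averaging over
$0\le q<J$ gives
\begin{equation}
|\av{F}_m-\av{F}_0|\le\frac{CJ}{\sqrt L}
+\Big\langle\Big[\frac1J\sum_q(G_{m_q}-1)\Big]^2\Big\rangle_0^{1/2}.
\label{average}
\end{equation}

To estimate the last term, let $\psi(x)=L^{-1}\sum\chi^2(k)e^{ikx}$ be the
kernel of $\chi^2$. Summation by parts gives $|\psi(x)|\le C/(1+|x|)$ for
$|x|\le L/2$. Define
\[
f_q=\iint|m_q(x)|\,|m(x')|\,|\psi(x-x')|^2\,dx\,dx' ,
\]
and note that $f_q\le b^2\|m\|_1^2$. With $B_q=\chi m_q\chi$ we have
\[
|\tr B_qB|\le f_q,\quad \|B_qB\|_{\HS}^2\le f_q/4,\quad \|B_qB\|\le1/4 .
\]
Expanding the logarithm in traces gives $|\ln\det(1-B_qB)|\le2f_q$. By
(\ref{overlap}) and translation invariance, the covariance of $G_{m_q}$ and
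$G_{m_{q'}}$ is then at most $Cf_{q-q'}$. If $Jh\le L/2$, the points $qh$ with
$|q|<J$ are separated by at least $h$ on the circle, so
$\sum_{|q|<J}f_q\le C/h$. The last term of (\ref{average}) is thus at most
$C(Jh)^{-1/2}$. The choice $J=\lceil(L/h)^{1/3}\rceil$ satisfies $Jh\le L/2$,
and it yields
\begin{equation}
|\av{F}_m-\av{F}_0|\le C\left(\frac{\sqrt L}{\mu t}\right)^{1/3},
\quad 0<4\pi\mu t\le L .
\label{damp2}
\end{equation}
The bound is uniform in the event, so it is a bound in total variation. For
$\sqrt L\ll\mu t\ll L$, no test performed on the envelope profile can
distinguish the disturbed sea from the homogeneous one. At these times a wave
moving at the linear group velocity $-2\mu k$, with $k$ fixed, has crossed only
a small part of the domain.

None of this conflicts with the coherent structures reported in \cite{OOSF}, or
with the spectral changes reported in \cite{DYS}. Those simulations start from
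statistically homogeneous data, and by translation invariance such an ensemble
stays exactly homogeneous. What they display is the nonlinear dynamics of
individual realizations and the evolution of a homogeneous spectrum. The ratio
$\nu N/\mu p^2$ remains a natural measure of the strength of these effects. It
does not mark the onset of an instability of the ensemble.

In conclusion, the exponential growth predicted in the unstable region of the
$\alpha$--$\gamma$ plane is produced by the Gaussian closure. It is absent from
the exact statistics of the 1+1 NLSE under the modulations (\ref{cov}), and for
spectra satisfying (\ref{smooth}) damping takes place on both sides of the
threshold. Several problems are left unsolved. We have not removed the factor
$\mathcal L$ from (\ref{main}); by (\ref{kurt}), a uniform bound on the
kurtosis would do so. The damping estimates rely on the random drift, of order
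$L^{-1/2}$, of a finite domain, and they say nothing if $L\to\infty$ is taken
at fixed time. Ensembles with random phases but fixed Fourier moduli are not
covered. On the other hand, Eqs.~(\ref{bessel}) and
(\ref{local})--(\ref{poinc2}) use only translation invariance of the dynamics.
They apply to higher-order envelope equations and to 2+1 dimensions, wherever
the solutions exist. In 2+1 dimensions $b\ell$ becomes the number of modulated
modes in a correlation area. This number can be large, which leaves room for a
transient amplification in directional seas.

\end{document}
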